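\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A Lower Bound for Caps in $\PG(4,q)$ and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, for every prime power $q$, a set of $3q^2-O(q)$ points of $\PG(4,q)$ with no three on a line. The leading coefficient $3$ was previously available only when $q$ is an odd power of $2$. Our result improves the coefficient $5/2$ of Bierbrauer and Edel (2000) for odd $q$, and the classical coefficient $2$ for powers of $4$. For large odd powers of $2$, a second construction improves the bound $3q^2+4$ of Edel and Bierbrauer (2004) to $3q^2+2q$. We also record consequences for linear codes and for caps in higher dimensions.
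\end{abstract}

\section{Introduction}
Let $\F_q$ be the field with $q$ elements and let $\PG(n,q)$ be the projective space of dimension $n$ over it. A \emph{cap} is a set of points with no three collinear, and $m_2(n,q)$ denotes the largest size of a cap in $\PG(n,q)$. Classical results of Bose \cite{Bose} and Qvist \cite{Qvist} show that $m_2(2,q)$ is $q+1$ or $q+2$ according as $q$ is odd or even, and that for $q>2$,
\[
m_2(3,q)=q^2+1.
\]
The last value is attained by an elliptic quadric.

Dimension four is the first in which even the order of magnitude is unknown. The upper bounds have order $q^3$; see Thas \cite{Thas} and the survey of Hirschfeld and Thas \cite{HT}. In the other direction, take a cone over an elliptic quadric and choose two points, other than the vertex, on each generator. This doubling construction gives
\begin{equation}\label{eq:double}
m_2(4,q)\ge 2q^2+2 .
\end{equation}

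The leading coefficient in \eqref{eq:double} has been improved in two cases. For odd $q$, Bierbrauer and Edel \cite{BEodd} used elliptic quadrics in three hyperplanes to prove
\begin{equation}\label{eq:odd}
m_2(4,q)\ge \tfrac52 q^2-O(q).
\end{equation}
For $q=2^m$ with $m$ odd, Edel and Bierbrauer \cite{EB3} used dual BCH codes to prove
\begin{equation}\label{eq:even}
m_2(4,q)\ge 3q^2+4 .
\end{equation}
For powers of $4$, the known infinite families have at most $2q^2+O(q)$ points. We refer to \cite{BEsurvey} for a survey of these constructions, and to \cite{CCMP} for more recent caps of size $2q^2+O(q)$ in even characteristic. To our knowledge, it has remained open whether the coefficient $3$ can be reached over every finite field, and even whether the coefficient $2$ can be exceeded over powers of $4$.

The aim of this paper is to answer both questions affirmatively. Our two theorems together improve the lower bound on $m_2(4,q)$ for every sufficiently large prime power $q$. They do not decide whether $m_2(4,q)/q^2$ is bounded.

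\subsection{Caps over arbitrary finite fields}
Our main result holds in every characteristic.

\begin{theorem}\label{thm:main}
For every prime power $q$, we have
\[
m_2(4,q)\ge 3q^2-12q-11 .
\]
\end{theorem}

The idea of placing elliptic quadrics in several hyperplanes, and then deleting points to destroy the remaining collinear triples, is due to Bierbrauer and Edel \cite{BEodd}. The difficulty is that three quadric surfaces in $\PG(4,q)$ typically have about $q^3$ common transversals, which is far too many. We take \emph{four} elliptic quadrics, dual to four cones of a single pencil. In classical language, they are focal quadrics of a confocal system. Once a line meeting three of them is fixed, duality turns it into a plane, and the pencil cuts out a pencil of conics on this plane. A parity argument shows that these conics have a common rational point. As a result, only about half of the points of each quadric lie on such a line, and it is enough to delete that half from two of the four quadrics.

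\subsection{Caps over fields of order an odd power of two}
For odd powers of $2$, Theorem \ref{thm:main} has the same leading term as \eqref{eq:even}. In this case a different construction gives a gain in the linear term.

\begin{theorem}\label{thm:even}
Let $q=2^m$, where $m\ge 9$ is odd. Then
\[
m_2(4,q)\ge 3q^2+2q .
\]
\end{theorem}

Here most of the cap consists of three products of an ellipse and a hyperbola. The three ellipses are those of a Denniston maximal arc of degree four \cite{Den}. The construction can be viewed as a split analogue of the one in \cite{EB3}, which leaves room for two further conics.

Theorems \ref{thm:main} and \ref{thm:even} are proved in Sections \ref{sec:main} and \ref{sec:even}. Section \ref{sec:app} contains the applications.

\section{Proof of the bound for arbitrary finite fields (Theorem \ref{thm:main})}\label{sec:main}

The polar form of a quadratic form $Q$ is $B(x,y)=Q(x+y)-Q(x)-Q(y)$. The form $Q$ is \emph{anisotropic} if it vanishes only at $0$. For even $q$, we write $\Tr$ for the trace from $\F_q$ to $\F_2$. We use the following standard facts, which can be found in \cite{GGG, LN}.
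\begin{itemize}
\item An elliptic quadric of $\PG(3,q)$ is a cap with $q^2+1$ points, and a plane contains at most $q+1$ of them. Its polar form is non-degenerate. If $\langle w\rangle$ is one of its points, then the quadratic form induced on $w^\perp/\langle w\rangle$ is anisotropic.
\item A hyperbolic quadric of $\PG(3,q)$ has $(q+1)^2$ points. A non-singular quadric of $\PG(4,q)$ has $q^3+q^2+q+1$ points.
\item For odd $q$, a non-degenerate diagonal form in four variables is hyperbolic if the product of its coefficients is a square, and elliptic otherwise.
\item For even $q$ and $b\ne0$, the form $as^2+bst+ct^2$ is anisotropic if $\Tr(ac/b^2)=1$. Otherwise it is a product of two independent linear forms.
\end{itemize}

We begin with the statement about conics. Call a quadratic form $f$ \emph{semi-anisotropic} if its zero set is a non-zero linear subspace $K$, and $f(x+k)=f(x)$ for all $x$ and all $k\in K$. This property is preserved when $f$ is multiplied by a non-zero scalar.

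\begin{lemma}\label{lem:conics}
Let $f_1,f_2,f_3$ be semi-anisotropic quadratic forms on $\F_q^3$ with $f_1+f_2+f_3=0$. Then they vanish at a common non-zero vector.
\end{lemma}

\begin{proof}
Suppose not, and let $K_i$ be the zero set of $f_i$. A zero of two of the forms is a zero of the third, so $K_i\cap K_j=\{0\}$ for $i\ne j$. We will contradict one of the following two observations.
\begin{enumerate}
\item[(a)] The $f_i$ are not all squares of linear forms, because two subspaces of dimension at least two in $\F_q^3$ meet non-trivially.
\item[(b)] No $f_i$ is a product of two independent linear forms, because $K_i$ is a subspace.
\end{enumerate}
Choose non-zero vectors $p_i\in K_i$. They are pairwise independent, and $f_i(p_j)\neq0$ for $i\ne j$.

Suppose first that $p_1,p_2,p_3$ is a basis, with coordinates $x_1,x_2,x_3$. The form $f_i$ does not involve $x_i$. For $\{i,j,k\}=\{1,2,3\}$, the monomial $x_jx_k$ can therefore occur only in $f_i$, and since the forms sum to zero it does not occur at all. Hence
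\[
f_1=b_2x_2^2-b_3x_3^2,\qquad f_2=b_3x_3^2-b_1x_1^2,\qquad f_3=b_1x_1^2-b_2x_2^2
\]
with $b_1b_2b_3\ne0$. For even $q$ this contradicts (a). For odd $q$, the product of $b_2b_3$, $b_3b_1$ and $b_1b_2$ is a square, so one of these three elements is a square. The corresponding form contradicts (b).

Suppose now that the $p_i$ are dependent. After rescaling them, we have $p_3=p_1+p_2$. Extend $p_1,p_2$ to a basis, with coordinates $x,y,z$. Then
\[
f_1=g_1(y,z),\qquad f_2=g_2(x,z),\qquad f_3=g_3(x-y,z),
\]
where $g_i(s,z)=a_is^2+b_isz+c_iz^2$ and $a_3=f_3(p_1)\ne0$. The coefficient of $xy$ in $f_1+f_2+f_3$ is $-2a_3$, so $q$ is even. Comparing the other coefficients gives
\[
a_1=a_2=a_3=:a,\qquad b_1=b_2=b_3=:b,\qquad c_1+c_2+c_3=0 .
\]
If $b=0$, this contradicts (a). If $b\ne0$, the three traces $\Tr(ac_i/b^2)\in\F_2$ sum to zero, so one of them is zero. The corresponding form contradicts (b).
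\end{proof}

Next we construct the pencil. Let $U=\F_q^5$. Given quadratic forms $Q_0,Q_\infty$ on $U$, put $Q_\lambda=Q_0-\lambda Q_\infty$ for $\lambda\in\F_q$. We write $B_\lambda$ for the polar form of $Q_\lambda$, where $\lambda\in\F_q\cup\{\infty\}$, and
\[
Y=\{\langle y\rangle\in \PG(U): Q_0(y)=Q_\infty(y)=0\}
\]
for the set of rational base points.

\begin{lemma}\label{lem:pencil}
Let $q\ge4$ and let $a_1,\dots,a_4\in\F_q$ be distinct. There are quadratic forms $Q_0,Q_\infty$ on $U$ and pairwise independent vectors $v_1,\dots,v_4\in U$ such that, for each $i$, the following hold.
\begin{enumerate}
\item[(i)] The form $Q_{a_i}$ is invariant under translation by $\langle v_i\rangle$, and induces an elliptic form on $U/\langle v_i\rangle$.
\item[(ii)] $Q_\infty(v_i)\ne0$.
\item[(iii)] At most $2(q+1)$ points $\langle y\rangle\in Y$ satisfy $B_\infty(v_i,y)=0$.
\item[(iv)] $|Y|=(q-1)^2$.
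\end{enumerate}
\end{lemma}

\begin{proof}
For each parity of $q$ we verify (i)--(iii), together with the following property:
\begin{enumerate}
\item[($*$)] $Q_\infty$ defines a cone over a hyperbolic quadric, and $Q_\lambda$ is non-singular for $\lambda\in\F_q\setminus\{a_1,\dots,a_4\}$.
\end{enumerate}
We then deduce (iv) from (i) and ($*$).

\emph{Odd $q$.} Let $\nu$ be a non-square, and put
\[
p_j=\prod_{k\ne j}(a_k-a_j),\qquad c_j=\nu p_j,\qquad \Delta=\prod_{j<k}(a_k-a_j).
\]
Then $p_1p_2p_3p_4=\Delta^2$. Define
\[
Q_\lambda=\sum_{j=1}^4c_j(a_j-\lambda)x_j^2+x_5^2,\qquad Q_\infty=\sum_{j=1}^4c_jx_j^2,
\]
and let $v_i$ be the $i$th standard basis vector. Property (ii) is clear, and ($*$) holds because $c_1c_2c_3c_4=\nu^4\Delta^2$ is a square. The form $Q_{a_i}$ does not involve $x_i$, and the product of its other four coefficients is
\[
\frac{c_1c_2c_3c_4}{c_i}\,p_i=\nu^3\Delta^2.
\]
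This is a non-square, which proves (i).

The condition $B_\infty(v_i,y)=0$ says that $y$ lies in the hyperplane $x_i=0$. In this hyperplane, $Q_{a_i}$ defines an elliptic quadric, and $Q_\infty$ defines a cone over a non-singular conic. Each of the $q+1$ lines of the cone contains at most two points of the elliptic quadric, which proves (iii).

\emph{Even $q$.} We use a special case of the normal form for pencils in characteristic two (see Dolgachev and Duncan \cite{DD}), and check its properties directly. Choose $\delta$ with $\Tr(\delta)=1$, and write
\[
P(\lambda)=\prod_{j=1}^4(\lambda+a_j)=\lambda^4+e_1\lambda^3+e_2\lambda^2+e_3\lambda+e_4 .
\]
In coordinates $(x_0,x_1,x_2,z_0,z_1)$, define
\begin{align*}
Q_\lambda&=(x_0+\lambda x_1)z_0+(x_1+\lambda x_2)z_1+\delta z_0^2+x_0^2+(e_2+e_1\lambda)x_1^2+(e_4+e_3\lambda)x_2^2,\\
Q_\infty&=x_1(z_0+e_1x_1)+x_2(z_1+e_3x_2).
\end{align*}
The form $Q_\infty$ defines a cone over a hyperbolic quadric. For $\lambda\in\F_q$, the radical of $B_\lambda$ is spanned by $v(\lambda)=(\lambda^2,\lambda,1,0,0)$, and $Q_\lambda(v(\lambda))=P(\lambda)$. This proves ($*$). It also shows that $Q_{a_i}$ is invariant under translation by multiples of $v_i:=v(a_i)$, and these four vectors are pairwise independent.

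The hyperplane $x_2=0$ is a complement to $\langle v_i\rangle$. With $s=x_0+a_ix_1$, the restriction of $Q_{a_i}$ to it is
\[
(s^2+sz_0+\delta z_0^2)+x_1\bigl(z_1+(a_i^2+e_1a_i+e_2)x_1\bigr).
\]
This is the orthogonal sum of an anisotropic plane and a hyperbolic plane, which proves (i). For (ii), we have $Q_\infty(v_i)=e_1a_i^2+e_3=P'(a_i)\ne0$.

Finally, $B_\infty(v_i,\cdot)$ is the non-zero linear form $a_iz_0+z_1$, and it vanishes at $v_i$. Projection from $v_i$ therefore sends the points in (iii) into a plane section of an elliptic quadric. By (ii), each line through $\langle v_i\rangle$ contains at most two points of $Y$. This proves (iii).

\emph{The size of $Y$.} Put $\theta=q^3+q^2+q+1$. A cone over an elliptic quadric has $\theta-q^2$ points, and a cone over a hyperbolic quadric has $\theta+q^2$ points. A point of $Y$ lies on all $q+1$ quadrics of the pencil, while every other point of $\PG(U)$ lies on exactly one. By (i) and ($*$),
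\[
(q^4+\theta)+q|Y|=(q+1)\theta-4q^2+q^2 .
\]
Hence $|Y|=q^2-2q+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound is negative for $q\le3$, so assume that $q\ge4$ and take the pencil of Lemma \ref{lem:pencil}. We build the cap in the dual space $\PG(U^*)\cong\PG(4,q)$. For $1\le i\le4$, define
\begin{align*}
H_i&=\{\langle\varphi\rangle\in\PG(U^*):\varphi(v_i)=0\},\\
C_i&=\{\langle B_{a_i}(w,\cdot)\rangle: w\in U\setminus\langle v_i\rangle,\ Q_{a_i}(w)=0\},\\
D_i&=\{\langle B_{a_i}(y,\cdot)\rangle:\langle y\rangle\in Y\}.
\end{align*}
The $H_i$ are four distinct hyperplanes. By (i), the map $w\mapsto B_{a_i}(w,\cdot)$ is a linear isomorphism from $U/\langle v_i\rangle$ to the annihilator of $v_i$. Thus $C_i$ is an elliptic quadric in $H_i$. By (ii), we have $\langle v_i\rangle\notin Y$, so $D_i$ is a well-defined subset of $C_i$.

We first bound $|D_i|$. Two points of $Y$ give the same point of $D_i$ exactly when they lie on the same line through $\langle v_i\rangle$. For $\langle y\rangle\in Y$ and $t\in\F_q$, we have
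\[
Q_{a_i}(y+tv_i)=0,\qquad Q_\infty(y+tv_i)=t\bigl(B_\infty(v_i,y)+tQ_\infty(v_i)\bigr).
\]
So the line through $\langle y\rangle$ and $\langle v_i\rangle$ contains two points of $Y$, unless $B_\infty(v_i,y)=0$, in which case it contains one. By (iii) and (iv),
\begin{equation}\label{eq:D}
|D_i|\le\frac{(q-1)^2+2(q+1)}2=\frac{q^2+3}2 .
\end{equation}

Next, let $I$ be a set of three indices, and suppose that a line contains a point $\langle\varphi_i\rangle\in C_i$ for each $i\in I$. We claim that
\begin{equation}\label{eq:claim}
\langle\varphi_i\rangle\in D_i\quad\text{for every }i\in I.
\end{equation}
The line is a two-dimensional subspace of $U^*$. Let $W\subset U$ be its annihilator, so that $\dim W=3$ and $W\subset\ker\varphi_i$ for $i\in I$. Write $\varphi_i=B_{a_i}(w_i,\cdot)$ with $Q_{a_i}(w_i)=0$, and put $R_i=\langle v_i,w_i\rangle\subset\ker\varphi_i$.

On the four-dimensional space $\ker\varphi_i$, the form $Q_{a_i}$ is invariant under translation by $R_i$. Since the quadric in (i) is elliptic, the form induced on $\ker\varphi_i/R_i$ is anisotropic. The zero set of $Q_{a_i}|_W$ is therefore $W\cap R_i$, which has dimension at least $3+2-4=1$. Hence $Q_{a_i}|_W$ is semi-anisotropic.

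Three distinct members of a pencil satisfy a linear relation in which every coefficient is non-zero. After rescaling the three restrictions, Lemma \ref{lem:conics} gives a non-zero $y\in W$ with $Q_{a_i}(y)=0$ for all $i\in I$. Then $\langle y\rangle\in Y$, and $y\in R_i$ for each $i\in I$. As $\langle v_i\rangle\notin Y$, we have $y=\alpha_iw_i+\beta_iv_i$ with $\alpha_i\ne0$. It follows that $B_{a_i}(y,\cdot)=\alpha_i\varphi_i$, which proves \eqref{eq:claim}.

Now put $C_i'=C_i\setminus\bigcup_{j\ne i}H_j$, and define
\[
S_1=C_1',\qquad S_2=C_2',\qquad S_3=C_3'\setminus D_3,\qquad S_4=C_4'\setminus D_4 .
\]
These sets are disjoint, and we show that their union $S$ is a cap. A line through two points of $S_i$ lies in $H_i$, so it misses $S_j$ for $j\ne i$. It has no third point in $S_i$, because $C_i$ is a cap. A line meeting three different sets $S_i$ would meet $S_3$ or $S_4$, contrary to \eqref{eq:claim}.

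For $j\ne i$, the set $C_i\cap H_j$ is a plane section of $C_i$, so it has at most $q+1$ points. Together with \eqref{eq:D}, this gives
\[
|S|\ge4(q^2+1)-12(q+1)-(q^2+3)=3q^2-12q-11. \qedhere
\]
\end{proof}

\begin{remark}
The points of $C_i$ correspond to hyperplanes that cut the base surface of the pencil in two conjugate conics. The link between the five cones containing a quartic del Pezzo surface and its five pairs of conic pencils is classical; see \cite[Section 8.6]{Dol}. The proof above does not rely on this theory.
\end{remark}

\section{Proof of the bound for odd powers of two (Theorem \ref{thm:even})}\label{sec:even}

Throughout this section, $q=2^m$ with $m\ge9$ odd, so that $\Tr(1)=1$. We repeatedly use $\Tr(z^2)=\Tr(z)$ and its consequence
\begin{equation}\label{eq:trace}
\Tr\left(\frac{ab}{(a+b)^2}\right)=0\qquad(a\ne b).
\end{equation}
On $\F_q^2$, consider the forms
\[
N(x,y)=x^2+xy+y^2,\qquad M(x,y)=xy .
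\]
The first is anisotropic and the second is not. Accordingly, we put $\varepsilon(N)=1$ and $\varepsilon(M)=0$.

\begin{lemma}\label{lem:arf}
Let $F\in\{N,M\}$, and let $w_1+w_2+w_3=0$ in $\F_q^2$. If $A=F(w_1)+F(w_2)+F(w_3)$ is non-zero, then
\[
\Tr\left(\frac{F(w_1)F(w_2)}{A^2}\right)=\varepsilon(F).
\]
\end{lemma}

\begin{proof}
The element $A$ is the value at $(w_1,w_2)$ of the polar form of $F$, which is alternating. So $w_1,w_2$ is a basis, and in this basis $F=F(w_1)s^2+Ast+F(w_2)t^2$. The result follows from the trace criterion for anisotropy.
\end{proof}

We also require the following case of Weil's bound (see \cite{MM}). If $f\in\F_q(z)$ has exactly $j\ge1$ poles on the projective line, all of them simple and rational, then
\begin{equation}\label{eq:weil}
\Bigg|\sum_{z\in\PG(1,q),\ f(z)\ne\infty}(-1)^{\Tr f(z)}\Bigg|\le(2j-2)\sqrt q .
\end{equation}

\begin{corollary}\label{cor:weil}
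Let $b_1,b_2,b_3\in\F_q$ be distinct, let $c_1,c_2,c_3\in\F_q$ be non-zero, and let $\eta\in\F_2$. At least five elements $z\in\F_q\setminus\{b_1,b_2,b_3\}$ satisfy $\Tr(c_k/(z+b_k))=\eta$ for $k=1,2,3$.
\end{corollary}

\begin{proof}
If $T$ is the number of such elements, then
\[
8T=\sum_{z\in\F_q\setminus\{b_1,b_2,b_3\}}\ \prod_{k=1}^3\left(1+(-1)^{\eta+\Tr(c_k/(z+b_k))}\right).
\]
Expand the product. The constant term contributes $q-3$. A term involving $j\ge1$ of the poles is, up to sign, a sum as in \eqref{eq:weil} with $4-j$ points omitted. Hence
\[
8T\ge q-3-\sum_{j=1}^3\binom3j\bigl((2j-2)\sqrt q+4-j\bigr)=q-10\sqrt q-19,
\]
which exceeds $40$ for $q\ge512$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
We write the points of the affine part of $\PG(4,q)$ as $(u,h)\in\F_q^2\times\F_q^2$. Fix distinct non-zero $r_1,r_2,r_3\in\F_q$ with $r_1+r_2+r_3=0$, and define
\[
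\Sigma_i=\{(u,h):N(u)=r_i,\ M(h)=1/r_i\},\qquad \Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3 .
\]
Each $\Sigma_i$ has $(q+1)(q-1)$ points.

If three distinct affine points $P_l=(u_l,h_l)$ are collinear, there are non-zero $\alpha_1,\alpha_2,\alpha_3$ with $\sum\alpha_l=0$ and $\sum\alpha_lP_l=0$. Put $\tau_l=\alpha_l^2$. Then $\tau_3=\tau_1+\tau_2$, and we may rescale the $\tau_l$ by any common non-zero factor. We will apply Lemma \ref{lem:arf} to $N$ with the vectors $\alpha_lu_l$, and to $M$ with the vectors $\alpha_lh_l$.

\emph{The set $\Sigma$ is a cap.} Suppose that the three points lie in one $\Sigma_i$. Their projections to either factor are all equal, or else distinct and collinear. The latter is impossible on a non-singular conic, so the three points coincide, a contradiction.

Suppose that $P_1,P_2\in\Sigma_i$ and $P_3\in\Sigma_j$, where $j\ne i$. For $N$ we have $A=\tau_3(r_i+r_j)\ne0$, and for $M$ we have $A=\tau_3(1/r_i+1/r_j)\ne0$. With $s=\alpha_1\alpha_2/\alpha_3^2$, Lemma \ref{lem:arf} gives
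\[
\Tr\left(\frac{sr_i}{r_i+r_j}\right)=1,\qquad \Tr\left(\frac{sr_j}{r_i+r_j}\right)=0 .
\]
Adding these equations gives $\Tr(s)=1$, contrary to \eqref{eq:trace}.

Suppose that $P_l\in\Sigma_l$ for $l=1,2,3$. For $N$ we have $A=\sum\tau_lr_l=\tau_1r_2+\tau_2r_1$. If this is non-zero, then
\[
\Tr\left(\frac{(\tau_1r_2)(\tau_2r_1)}{(\tau_1r_2+\tau_2r_1)^2}\right)=1,
\]
contrary to \eqref{eq:trace}. If it is zero, we may rescale so that $\tau_l=r_l$ for all $l$. The three values $M(\alpha_lh_l)$ are then equal to $1$, and Lemma \ref{lem:arf} gives $\Tr(1)=0$. This is false, because $m$ is odd.

\emph{Adding two conics.} In the rest of the proof, $\{i,j,k\}=\{1,2,3\}$. By Corollary \ref{cor:weil}, we can choose $\rho\notin\{0,r_1,r_2,r_3\}$ such that
\begin{equation}\label{eq:rho}
\Tr\left(\frac{r_ir_j}{r_k(\rho+r_k)}\right)=0\qquad(k=1,2,3).
\end{equation}
The elements $b_k=r_k/(r_ir_j)=r_k^2/(r_1r_2r_3)$ are distinct. By the same corollary, we can choose $\kappa\notin\{0,b_1,b_2,b_3\}$ such that
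\begin{equation}\label{eq:kappa}
\Tr\left(\frac1{r_k(\kappa+b_k)}\right)=1\quad\text{and}\quad\frac{r_k}\rho+\frac1{r_k\kappa}\ne1\qquad(k=1,2,3).
\end{equation}
Indeed, the inequalities and the condition $\kappa\ne0$ exclude at most four values. Put
\[
\Gamma=\{(u,0):N(u)=\rho\},\qquad \Gamma'=\{(0,h):M(h)=\kappa\}.
\]
Let $O$ be the origin, let $I_1,I_2$ be the two points at infinity of the hyperbola $\Gamma'$, and set
\[
S=\Sigma\cup\Gamma\cup\Gamma'\cup\{O,I_1,I_2\}.
\]
Then $|S|=3(q^2-1)+(q+1)+(q-1)+3=3q^2+2q$. It remains to show that $S$ is a cap.

Suppose that $P_1,P_2\in\Sigma$ and $P_3\in\Gamma\cup\{O\}$ are collinear. Then $\alpha_1h_1=\alpha_2h_2$, so $\tau_1M(h_1)=\tau_2M(h_2)$. Since $\tau_1\ne\tau_2$, the points $P_1,P_2$ lie in different sets $\Sigma_i,\Sigma_j$, and we may take $(\tau_1,\tau_2,\tau_3)=(r_i,r_j,r_k)$. For $N$ we have $A=r_k(N(u_3)+r_k)\ne0$, so
\[
\Tr\left(\frac{r_ir_j}{r_k(N(u_3)+r_k)}\right)=1.
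\]
This contradicts \eqref{eq:rho} if $P_3\in\Gamma$, and \eqref{eq:trace} if $P_3=O$.

Suppose that $P_1,P_2\in\Sigma$ and $P_3\in\Gamma'$ are collinear. Now $\alpha_1u_1=\alpha_2u_2$. Again $P_1,P_2$ lie in different sets $\Sigma_i,\Sigma_j$, and we may take $(\tau_1,\tau_2,\tau_3)=(r_j,r_i,r_k)$. The three values $M(\alpha_lh_l)$ are $r_j/r_i$, $r_i/r_j$ and $r_k\kappa$, with sum $A=r_k(\kappa+b_k)\ne0$. Lemma \ref{lem:arf} gives $\Tr(1/A)=0$, contrary to \eqref{eq:kappa}.

The projective closures of the planes $h=0$ and $u=0$ meet $S$ in $\Gamma\cup\{O\}$ and $\Gamma'\cup\{O,I_1,I_2\}$, respectively. Each of these sets is a conic together with its nucleus, so neither plane contains a collinear triple of $S$. Any remaining collinear triple of affine points must therefore consist of $(u,0)\in\Gamma$, $(0,h)\in\Gamma'$ and a point $(tu,(1+t)h)$ of some $\Sigma_k$. In that case $t^2\rho=r_k$ and $(1+t^2)\kappa=1/r_k$, which is excluded by \eqref{eq:kappa}.

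Finally, the line $I_1I_2$ contains no other point of $S$. Suppose that a line through $I_1$ or $I_2$ contains two affine points of $S$. They have the same first component $u$, and $u\ne0$ by the preceding paragraph. The value $N(u)$ determines which of $\Sigma_1,\Sigma_2,\Sigma_3,\Gamma$ contains them. Their second components thus both vanish, or else share one coordinate and have the same non-zero value of $M$. Either way the two points coincide, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Linear codes of redundancy five}
The standard correspondence between caps and codes gives the following form of Theorem \ref{thm:main}.

\begin{corollary}
For every prime power $q$ and every integer $n$ with $6\le n\le3q^2-12q-11$, there is a linear code over $\F_q$ of length $n$, dimension $n-5$ and minimum distance at least $4$.
\end{corollary}

\begin{proof}
Use representatives of $n$ points of the cap as the columns of a $5\times n$ matrix. Any three columns are independent, so every non-zero vector in the kernel has weight at least $4$. The kernel has dimension at least $n-5$, and we take a subspace of that dimension.
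\end{proof}

\subsection{Caps in higher dimensions}
The classical product construction (see \cite{Muk, BEsurvey}) carries the coefficient $3$ to every larger dimension congruent to $1$ modulo $3$.

\begin{corollary}
For every prime power $q$ and every integer $k\ge0$, we have
\[
m_2(3k+4,q)\ge q^{2k}(3q^2-12q-11).
\]
In particular, $m_2(7,q)\ge3q^4-O(q^3)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to recall why $m_2(n+3,q)\ge q^2m_2(n,q)$. Let $X\subset\F_q^{n+1}$ contain one representative of each point of a cap. Let $E\subset\F_q^3$ be an affine cap of size $q^2$, obtained by sending a tangent plane of an elliptic quadric to infinity. The vectors of $X\times E$ represent distinct points of $\PG(n+3,q)$. Suppose that three of them satisfy $\sum\alpha_l(x_l,e_l)=0$ with all $\alpha_l\ne0$. Since $X$ represents a cap, we have $x_1=x_2=x_3$, and so $\sum\alpha_l=0$. Then $e_1,e_2,e_3$ are distinct collinear points of $E$, which is impossible.
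\end{proof}

\begin{thebibliography}{99}

\bibitem{BEodd} J. Bierbrauer and Y. Edel, \emph{A family of caps in projective 4-space in odd characteristic}, Finite Fields Appl. \textbf{6} (2000), 283--293.

\bibitem{BEsurvey} J. Bierbrauer and Y. Edel, \emph{Large caps in projective Galois spaces}, in: Current Research Topics in Galois Geometry (J. De Beule and L. Storme, eds.), Nova Science Publishers, 2012.

\bibitem{Bose} R. C. Bose, \emph{Mathematical theory of the symmetrical factorial design}, Sankhy\=a \textbf{8} (1947), 107--166.

\bibitem{CCMP} M. Ceria, A. Cossidente, G. Marino and F. Pavese, \emph{On near-MDS codes and caps}, arXiv:2106.03402.

\bibitem{Den} R. H. F. Denniston, \emph{Some maximal arcs in finite projective planes}, J. Combin. Theory \textbf{6} (1969), 317--319.

\bibitem{Dol} I. V. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

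\bibitem{DD} I. Dolgachev and A. Duncan, \emph{Regular pairs of quadratic forms on odd-dimensional spaces in characteristic 2}, Algebra Number Theory \textbf{12} (2018), 99--130.

\bibitem{EB3} Y. Edel and J. Bierbrauer, \emph{Caps of order $3q^2$ in affine 4-space in characteristic 2}, Finite Fields Appl. \textbf{10} (2004), 168--182.

\bibitem{GGG} J. W. P. Hirschfeld and J. A. Thas, \emph{General Galois Geometries}, Springer, 2016.

\bibitem{HT} J. W. P. Hirschfeld and J. A. Thas, \emph{Arcs, caps and generalisations in a finite projective space}, arXiv:2503.06243.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem{MM} C. J. Moreno and O. Moreno, \emph{Exponential sums and Goppa codes: I}, Proc. Amer. Math. Soc. \textbf{111} (1991), 523--531.

\bibitem{Muk} A. C. Mukhopadhyay, \emph{Lower bounds on $m_t(r,s)$}, J. Combin. Theory Ser. A \textbf{25} (1978), 1--13.

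\bibitem{Qvist} B. Qvist, \emph{Some remarks concerning curves of the second degree in a finite plane}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{134} (1952).

\bibitem{Thas} J. A. Thas, \emph{On $k$-caps in $\PG(n,q)$, with $q$ even and $n\ge4$}, arXiv:1710.02512.

\end{thebibliography}
\end{document}
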